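\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bT}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\frZ}{\mathfrak Z}
\newcommand{\frz}{\mathfrak z}
\newcommand{\one}{\mathbf 1}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

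\title[Integrability of the filtering density]{On the filtering density of partially observed jump diffusions: existence and sharp conditions for $L_p$-integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nonlinear filtering, jump diffusions, stochastic flows}
\subjclass[2020]{Primary 60G35; Secondary 60H10, 60H15}

\begin{abstract}
We consider a possibly degenerate partially observed jump diffusion with correlated noises and Lipschitz coefficients, all of which may be unbounded. If the jump maps are nonsingular and the initial conditional density exists, then the filtering density exists at all times and is cadlag in the norm of $L_1$. For every $p\in(1,\infty)$ we give three conditions, each of which makes it cadlag in the norm of $L_p$. The first contains the theorem of Davie, Germ and Gy\"ongy, the second dispenses with their condition on the product of the correlation coefficient and the observation drift, and the third allows an unbounded observation drift. Counterexamples show that the decay required of the initial density is of the right order, that $p=\infty$ must be excluded, and that under Lipschitz conditions alone a smooth compactly supported density can leave every $L_p$ with $p>1$.
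\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let the signal $X$ in $\R^d$ and the observation $Y$ in $\R^{d'}$ be the components of the solution $Z=(X_t,Y_t)_{t\in[0,T]}$ of
\begin{equation}\label{system}
\begin{split}
dX_t&=b(t,Z_t)\,dt+\sigma(t,Z_t)\,dW_t+\rho(t,Z_t)\,dV_t\\
&\quad+\int_{\frZ_0}\eta(t,Z_{t-},\frz)\,\tilde N_0(d\frz,dt)
+\int_{\frZ_1}\xi(t,Z_{t-},\frz)\,\tilde N_1(d\frz,dt),\\
dY_t&=B(t,Z_t)\,dt+dV_t+\int_{\frZ_1}\frz\,\tilde N_1(d\frz,dt)
\end{split}
\end{equation}
on a complete filtered probability space $(\Omega,\cF,(\cF_t),P)$. Here $(W,V)$ is an $\cF_t$-Wiener process in $\R^{d_1+d'}$, and $N_0$, $N_1$ are independent $\cF_t$-Poisson measures with compensated versions $\tilde N_0$, $\tilde N_1$. Their $\sigma$-finite intensities $\nu_0$ and $\nu_1$ live on a separable measurable space $\frZ_0$ and on $\frZ_1=\R^{d'}\setminus\{0\}$. The coefficients are measurable, and Lipschitz in $z=(x,y)$. Suppose that $X_0$ has a conditional density $\pi_0$ given $Y_0$. We ask whether $X_t$ has a conditional density $\pi_t$ given $(Y_s)_{s\le t}$, and whether $\pi_t$ inherits the integrability of $\pi_0$. Since $\sigma$ and $\eta$ may vanish, no smoothing is available.

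For degenerate diffusions with bounded smooth coefficients this question was treated in \cite{R}. For bounded Lipschitz coefficients, Kurtz and Xiong \cite{KX} showed that $\pi_0\in L_2$ implies $\pi_t\in L_2$, and their method has been applied to several models with jumps, see for instance \cite{CF,Q}. The closest work to ours, and to our knowledge the strongest result for \eqref{system} with Lipschitz coefficients, is Theorem 2.1 of Davie, Germ and Gy\"ongy \cite{DGG}. It states that if $p\ge2$ and $\E|\pi_0|_{L_p}^p<\infty$, then $\pi$ exists and is weakly cadlag in $L_p$. It requires $B$ to be bounded and $\rho B$ to be Lipschitz in $x$. It also requires $\eta$ and $\xi$ to have equicontinuous derivatives in $x$, and the maps $x+\theta\eta$, $x+\theta\xi$, $\theta\in[0,1]$, to be uniformly bi-Lipschitz. For unbounded coefficients, $X_0$ and $\nu_1$ must have a moment of order greater than two. The sequel \cite{GG} proves Sobolev regularity under additional smoothness, and strong right continuity when, moreover, $\pi_0\in W^1_p$ and the coefficients are bounded. Densities for unbounded $B$ are studied in \cite{BBH,K,SZY} in the presence of nondegenerate signal noise. The recent paper \cite{XXY} allows degeneracy and unbounded $B$, but it concerns uniqueness and stability of measure-valued solutions when $\rho=0$.

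We first prove that $\pi$ exists and is strongly cadlag in $L_1$ with no hypothesis beyond the Lipschitz conditions and the nonsingularity of the jump maps (Theorem \ref{thm1}). One would like the same statement in $L_p$, at least when the jump maps compress volume by a bounded factor. That statement is false for every $p>1$, even without jumps. The following table shows what we require of $\pi_0$ in order that $\pi$ be strongly cadlag in $L_p$, $1<p<\infty$. The sum is over the unit cubes of $\R^d$.
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|c|c}
 & $\rho D_xB$ bounded & no condition on $\rho D_xB$\\ \hline
$B$ bounded & $\pi_0\in L_p$ & $\int\pi_0^p\,e^{C_0\sqrt{\log(3+|x|)}}dx<\infty$\\ \hline
$B$ unbounded & $\sum_{\square}|\pi_0|_{L_p(\square)}<\infty$ & $\pi_0\in C_0^\infty$ is not enough
\end{tabular}
\end{center}
The three positive statements form Theorem \ref{thm2}, and the first of them contains the theorem of \cite{DGG}. Theorem \ref{thm3} gives the negative entry. It also shows that the weight is optimal up to the value of $C_0$, that summability over the cubes cannot be weakened to $\ell_\alpha$-summability with $\alpha>1$, and that $L_\infty$ is not preserved.

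We do not use the Zakai equation. We write the filter as the image of a weighted measure under a stochastic flow, in the manner of Kunita \cite{Ku}, and estimate its density through Jacobians, as is usual in work on quasi-invariant flows, see e.g.\ \cite{FLT}. The difficult term in the Jacobian is $\int\tr(\rho D_xB)\,dt$. To control it we prove a version, for degenerate jump diffusions, of an exponential estimate of Davie \cite{D} for the Wiener process. The idea of writing such an integral as the difference of a backward and a forward It\^o integral comes from \cite{FPS} and from Shaposhnikov's proof \cite{S} of Davie's estimate. For unbounded $B$ we apply Sobolev's inequality to a root of the likelihood, a device in the spirit of \cite{IH}. Strong continuity is obtained from a variant of the smoothing method of \cite{KX}.

Section \ref{sec main} states the results, and Section \ref{sec rep} gives the representation of the filter. Section \ref{sec est} contains the $L_p$-estimates and Section \ref{sec smooth} the continuity argument. The positive results are proved in Section \ref{sec proof} and the negative ones in Section \ref{sec ex}.

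We write $|\cdot|_p$ for the norm of $L_p=L_p(\R^d)$, $p'=p/(p-1)$, $|E|$ for the Lebesgue measure of a set $E$, and $\br z=3+|z|$. The symbol $\square$ runs over the cubes $j+[0,1)^d$, $j\in\mathbb Z^d$. For a finite measure $\mu$ we put $\mu(\vp)=\int\vp\,d\mu$ and
\[
|\mu|_p=\sup\{\mu(\vp):\vp\in C_0^\infty,\ |\vp|_{p'}\le1\},\qquad 1<p<\infty .
\]
This is the $L_p$-norm of the density of $\mu$, or $\infty$ if there is none, and the supremum can be restricted to a fixed countable family. Repeated indices are summed, $\sigma_l$ and $\rho_k$ are the columns of $\sigma$ and $\rho$, and $\rho D_xB$ is the $d\times d$ matrix $(\rho^{ik}D_{x^j}B^k)$. The letter $C$ denotes constants that may change from line to line.

\section{Formulation of the main results}\label{sec main}

Let $\frZ$ be the disjoint union of $\frZ_0$ and $\frZ_1$. Let $(\zeta,\nu,N)$ equal $(\eta,\nu_0,N_0)$ on $\frZ_0$ and $(\xi,\nu_1,N_1)$ on $\frZ_1$. The \emph{jump maps} are the maps
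\[
\tau(x)=\tau_{t,y,\frz}(x)=x+\zeta(t,x,y,\frz),\qquad x\in\R^d .
\]

\begin{assumption}\label{A1}
$Z_0$ is $\cF_0$-measurable. There are a constant $L$ and a function $\bar\zeta:\frZ\to[0,\infty)$ in $L_2(\nu)$ such that $\int_{\frZ_1}|\frz|^2\nu_1(d\frz)\le L$ and, for $F=b,B,\sigma,\rho$ and all $t,z,z',\frz$,
\begin{align*}
|F(t,0)|&\le L, & |F(t,z)-F(t,z')|&\le L|z-z'|,\\
|\zeta(t,0,\frz)|&\le L\bar\zeta(\frz), & |\zeta(t,z,\frz)-\zeta(t,z',\frz)|&\le\bar\zeta(\frz)|z-z'| .
\end{align*}
\end{assumption}

\begin{assumption}\label{A2}
For every jump map, $|E|=0$ implies $|\tau^{-1}(E)|=0$.
\end{assumption}

\begin{assumption}\label{A3}
There is a constant $\kappa\ge1$ such that $|\tau^{-1}(E)|\le\kappa|E|$ for every jump map and every Borel set $E$.
\end{assumption}

Assumption \ref{A1} is the usual condition for \eqref{system} to have a unique solution. The other two restrict only the jumps with $\bar\zeta>1/2$, and they do not require $\tau$ to be injective.

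Let $\cF^Y_t$ be the completion of $\sigma(Y_s:s\le t)$. By a \emph{filtering density} we mean an $\cF^Y_t$-adapted $L_1$-valued process $\pi$ such that, for each $t$, $\pi_t(x)\,dx$ is a regular conditional distribution of $X_t$ given $\cF^Y_t$.

\begin{theorem}\label{thm1}
Let Assumptions \ref{A1} and \ref{A2} hold, and suppose that $\pi_0=P(X_0\in dx|Y_0)/dx$ exists. Then there is a filtering density $(\pi_t)_{t\in[0,T]}$ which is almost surely cadlag in the norm of $L_1$.
\end{theorem}

In particular, any weakly right-continuous version of the conditional distribution almost surely has the density $\pi_t$ for all $t$ simultaneously. In the next theorem $K\ge0$ is a constant, and conditions on $D_xB$ are meant for all $(t,y)$ and almost every $x$.

\begin{theorem}\label{thm2}
Let Assumptions \ref{A1} and \ref{A3} hold, suppose that $\pi_0$ exists, and let $1<p<\infty$. In each of the following cases, almost surely $\pi_t\in L_p$ for all $t\in[0,T]$ and $\pi$ is cadlag in the norm of $L_p$.
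\begin{enumerate}
\item[(a)] $|B|\le K$, $\tr(\rho D_xB)\le K$, and $|\pi_0|_p<\infty$ (a.s.).
\item[(b)] $|B|\le K$ and
\begin{equation}\label{weight}
\int_{\R^d}\pi_0^p(x)\exp\big(C_0\sqrt{\log\br x}\big)\,dx<\infty\quad\text{(a.s.)},
\end{equation}
where $C_0$ is a constant depending only on $p$, $K$, $L$, $\kappa$, $T$, $|\bar\zeta|_{L_2(\nu)}$ and the dimensions.
\item[(c)] $|\rho D_xB|\le K$, $\bar\zeta\in L_q(\nu)$ for some finite $q\ge2$ with $q>d$, and
\begin{equation}\label{amalgam}
\sum_\square|\pi_0|_{L_p(\square)}<\infty\quad\text{(a.s.)}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem 2.1]{DGG} imply those of (a). Indeed, the bound $|\tau(x)-\tau(x')|\ge\lambda|x-x'|$ assumed there gives Assumption \ref{A3}, and $\rho D_xB=D_x(\rho B)-B^kD_x\rho_k$ is bounded when $B$ is bounded and $\rho B$ is Lipschitz. Case (c) includes every Lipschitz $B$ when $\rho$ and $\bar\zeta$ are bounded.

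Suppose that $\int\pi_0^p\br x^m dx<\infty$. Then \eqref{weight} holds if $m>0$, and by H\"older's inequality \eqref{amalgam} holds if $m>d(p-1)$. Also by H\"older's inequality, if $\pi_0\in L_p$ and $\E|X_0|^r<\infty$ for some $r>0$, then \eqref{weight} holds with any exponent from $(1,p)$ in place of $p$.
\end{remark}

\begin{theorem}\label{thm3}
There are systems satisfying Assumption \ref{A1}, with no jumps, $b=0$, $Y_0=0$ and $\E|X_0|^r<\infty$ for all $r>0$, which have the following properties. In (ii) and (iii), $p\in(1,\infty)$ is arbitrary.
\begin{enumerate}
\item[(i)] $\pi_0\in C_0^\infty$, and almost surely $\pi_T$ belongs to no $L_p$ with $p>1$.
\item[(ii)] $|B|\le1$, \eqref{weight} holds with some $c>0$ in place of $C_0$, and $\pi_T\notin L_p$ (a.s.).
\item[(iii)] $d\ge1$ is arbitrary, $\sigma=\rho=0$, $\sum_\square|\pi_0|^\alpha_{L_p(\square)}<\infty$ for all $\alpha>1$, $\int\pi_0^p\br x^mdx<\infty$ for all $m<d(p-1)$, and $\pi_T\notin L_p$ (a.s.).
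\item[(iv)] $B=0$, $\sigma=0$, $\rho$ is bounded, $\pi_0\in C_0^\infty$, and $\pi_T\notin L_\infty$ (a.s.).
\end{enumerate}
\end{theorem}

By (ii), the condition on $\rho B$ cannot simply be deleted from the theorem of \cite{DGG}. We do not determine the best constant $C_0$, nor what happens at $m=d(p-1)$.

\begin{remark}
The conditions on the jump maps are necessary in the simplest model. Let $\tau$ be a Lipschitz map, $\nu_1$ a unit point mass and $b(x)=\xi(x)=\tau(x)-x$, and let the other coefficients vanish. After the first jump of $Y$ the filter is the image of $\pi_0\,dx$ under $\tau$. This image has a density for every $\pi_0$ only if Assumption \ref{A2} holds. If it lies in $L_p$ whenever $\pi_0$ does, then by the closed graph theorem taking images is a bounded operator from $L_1\cap L_p$ to $L_p$. Applying it to $\one_F$, where $F\subset\tau^{-1}(E)$ and $|F|\le1$, gives $|F|\le C|F|^{1/p}|E|^{1/p'}$. Hence $\min(1,|\tau^{-1}(E)|)\le C|E|$, and Assumption \ref{A3} follows on cutting $E$ into small pieces.
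\end{remark}

\section{The unnormalised conditional distribution}\label{sec rep}

Let $Q'$ be the law, on the Skorokhod space $\Omega'$, of $Y_0+V+\Lambda$, where $\Lambda_t=\int_0^t\int_{\frZ_1}\frz\,\tilde N_1(d\frz,ds)$. We denote the canonical process again by $Y$. It decomposes as $Y=Y_0+U+\Lambda$, where the Wiener process $U$ and the jump measure $N_1$ are adapted to its completed filtration $\cF^Y_t$. Let $(\Omega'',Q'')$ carry a copy of $(W,N_0)$. On $\Omega'\times\Omega''$ put $Q=Q'\otimes Q''$, let $\cG_t$ be the augmented filtration of $(Y,W,N_0)$, and let $\E''$ denote integration over $\Omega''$.

We call a system \emph{tame} if it satisfies Assumption \ref{A1} and $B$ and $\rho$ are bounded. Then $\rho B$ is Lipschitz, so the equations
\begin{equation}\label{ref}
\begin{split}
d\Phi_t&=(b-\rho B)\,dt+\sigma\,dW_t+\rho\,dU_t+\int_\frZ\zeta\,\tilde N(d\frz,dt),\\
d\Gamma_t&=\Gamma_tB^k\,dU^k_t,
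\end{split}
\end{equation}
with coefficients evaluated at $(t,\Phi_{t-},Y_{t-})$, have a unique solution $(\Phi_t(x),\Gamma_t(x))$ starting from $(x,1)$. We take a jointly measurable version. For a nonnegative $f\in L_1$, possibly depending on $Y_0$, define the random measures
\begin{equation}\label{mu}
m_t(\vp)=\int_{\R^d}f(x)\Gamma_t(x)\vp(\Phi_t(x))\,dx,\qquad \mu_t(\vp)=\E''m_t(\vp).
\end{equation}
Let $P^x=\Gamma_T(x)Q$, with expectation $\E^x$. By Girsanov's theorem, under $P^x$ the pair $(W,V^x)$, where $V^x_t=U_t-\int_0^tB(s,\Phi_s(x),Y_s)\,ds$, is a Wiener process, and $N$ is a Poisson measure with intensity $\nu$. Thus under $P^x$ the process $(\Phi(x),Y)$ solves \eqref{system} with initial value $(x,Y_0)$.

\begin{lemma}\label{bayes}
For a tame system and $f=\pi_0$,
\begin{equation}\label{KS}
\E\,\vp(X_t)G(Y)=\E_Q\,\mu_t(\vp)G(Y)
\end{equation}
for all bounded Borel $\vp$ and all bounded measurable functionals $G$ of $(Y_s)_{s\le t}$.
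\end{lemma}

\begin{proof}
Condition on $Z_0$. By uniqueness in law for \eqref{system}, the left-hand side equals $\int\E^x[\pi_0(x)\vp(\Phi_t(x))G(Y)]\,dx$. This is the right-hand side, by Fubini's theorem.
\end{proof}

All estimates and almost sure statements on $\Omega'\times\Omega''$ will be proved conditionally on $Y_0$. We therefore treat $Y_0=y$ and $f$ as nonrandom. This is why no moments of $Y_0$, or of norms of $\pi_0$, are needed.

We shall repeatedly use a standard consequence of the Burkholder--Davis--Gundy and Gronwall inequalities. Let $q\ge2$, and let a scalar or matrix process $S$ solve
\begin{equation}\label{lin}
\begin{gathered}
dS_t=\Big(c_t\,dt+h^l_t\,dw^l_t+\int_\frZ j_t(\frz)\,\tilde N(d\frz,dt)\Big)S_{t-},\\
|c|+|h|+\int_\frZ(|j|^2+|j|^q)\,d\nu\le M,
\end{gathered}
\end{equation}
where $w$ is a Wiener process and the coefficients are predictable. Then, conditionally on the initial $\sigma$-algebra,
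\begin{equation}\label{linest}
\E\sup_t|S_t|^q\le C|S_0|^q,
\end{equation}
with $C$ depending only on $M$, $q$, $T$ and the dimensions.

Finally, we separate the large jumps. Put
\[
\frZ^*=\{\bar\zeta>1/2\},\qquad b^*=b-\int_{\frZ^*}\zeta\,d\nu .
\]
Since $\int_{\frZ^*}(1+\bar\zeta)\,d\nu\le6|\bar\zeta|^2_{L_2(\nu)}$, the set $\frZ^*$ has finite measure and $b^*$ is Lipschitz.

\section{$L_p$-estimates}\label{sec est}

Assumption \ref{A3} is in force in this section. The constants depend only on $L$, $\kappa$, $T$, $|\bar\zeta|_{L_2(\nu)}$, the dimensions and, where they occur in the statement, on $K$, $p$, $\lambda$, $q$ and $|\bar\zeta|_{L_q(\nu)}$. In particular they do not depend on the bounds implicit in the word tame.

We call a tame system \emph{smooth} if $\zeta$ vanishes for $\frz$ outside a set of finite $\nu$-measure, and $b^*$, $B$, $\sigma$, $\rho$ and $\zeta\one_{\frZ\setminus\frZ^*}$ have bounded derivatives in $z$ of all orders $\ge1$. Let $Z_{s,t}(z)$ be the solution of \eqref{system} starting from $z$ at time $s$, let $Z_t(z)=Z_{0,t}(z)$, and put
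\[
A_t(x)=\int_0^t\tr(\rho D_xB)(s,\Phi_s(x),Y_s)\,ds .
\]

\begin{lemma}\label{jac}
For a smooth system the following hold.

(i) There is a positive random field $J_t(x)$ such that almost surely, for all $t$ and all Borel $h\ge0$,
\begin{equation}\label{change}
\int J_t(x)h(\Phi_t(x))\,dx\le\int h(x)\,dx .
\end{equation}
Moreover, $H=Je^{A}$ satisfies $\E^x\sup_tH_t^\lambda(x)\le C$ for all $x$ and every real $\lambda$.

(ii) There is a positive random field $\hat J_{s,t}(z)$ such that \eqref{change} holds on $\R^{d+d'}$ for $(\hat J_{s,t},Z_{s,t})$ in place of $(J_t,\Phi_t)$. This pair depends only on the increments of the noise over $(s,t]$, we have $\hat J_{0,t}=\hat J_{0,s}\,\hat J_{s,t}(Z_s)$, and $\E\sup_t\hat J_{0,t}^{-1}(z)\le C$.
\end{lemma}

\begin{proof}
Condition on $N$. Only finitely many of its atoms affect the $x$-component. Between them, $(\Phi,Y-\Lambda)$ and $(X,Y-\Lambda)$ solve continuous equations with nonrandom coefficients whose spatial derivatives of all orders $\ge1$ are bounded. Such equations generate flows of smooth diffeomorphisms, whose derivatives solve the formally differentiated equations \cite[Section 4.6]{Ku}. For $d\Psi=\beta\,dt+\alpha_l\,dw^l$ the Jacobian determinant $J$ satisfies
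\[
dJ=J\Big(\dv\beta+\tfrac12\sum_l\big((\dv\alpha_l)^2-\tr((D\alpha_l)^2)\big)\Big)dt+J\dv\alpha_l\,dw^l .
\]
Let $J_0=1$, and let $J$ follow this equation for the flow $\Phi$ between the atoms. At an atom multiply $J$ by $1+j$, where
\[
1+j=\det(I+D_x\zeta)\quad\text{off }\frZ^*,\qquad 1+j=1/\kappa\quad\text{on }\frZ^* .
\]
Each of the finitely many maps of which $\Phi_t$ is composed satisfies \eqref{change} with its own factor. For the diffeomorphisms, which include the jump maps off $\frZ^*$, this is the change of variables formula, and for the other jump maps it is Assumption \ref{A3}. Inequality \eqref{change} is preserved under composition when the factors are multiplied, so it holds for $\Phi_t$.

Between the atoms the drift of $\Phi$ is $b^*-\rho B-\int_{\frZ\setminus\frZ^*}\zeta\,d\nu$, and $\dv(\rho B)=B^k\dv\rho_k+\tr(\rho D_xB)$. Therefore
\[
dH=H_-\Big(c\,dt+\dv\sigma_l\,dW^l+\dv\rho_k\,dV^{x,k}+\int_\frZ j\,\tilde N(d\frz,dt)\Big).
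\]
Here $|c|\le C$, because $|j-\dv\zeta|\le C\bar\zeta^2$ off $\frZ^*$. Also $1/C\le1+j\le C$ and $\int j^2d\nu\le C$. By It\^o's formula $H^\lambda$ solves an equation of the form \eqref{lin} under $P^x$, and \eqref{linest} completes the proof of (i).

The same construction for the flow $Z_{s,t}$ gives (ii). The translations by $\Lambda$ preserve Lebesgue measure, and by Fubini's theorem $(x,y)\mapsto(\tau_{t,y,\frz}(x),y)$ satisfies \eqref{change} with the factor $1+j$. The drift does not contain $\rho B$, so $\hat J$ itself solves an equation of the type found for $H$.
\end{proof}

For $g:[0,T]\times\R^{d+d'}\to\R^{d'}$ define
\[
\cD g=\rho^{ik}D_{x^i}g^k+D_{y^k}g^k,\qquad I^g_t(z)=\int_0^t\cD g(s,Z_s(z))\,ds,\qquad I^g_*=\sup_{t\le T}|I^g_t| .
\]
In the next lemma the integrand $\cD g$ may be as large as $M\br z$, but the integral is only of order $\sqrt{\log(M\br z)}$.

\begin{lemma}\label{davie}
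Let the system be smooth. Let $g$ be Borel and twice continuously differentiable in $z$, with $|g|\le1$ and $|D_zg|+|D_z^2g|\le M$, where $M\ge1$. Then
\[
P(I^g_*(z)>a)\le CM\br z\,e^{-a^2/C}\qquad\text{for all $z$ and all $a>0$.}
\]
\end{lemma}

\begin{proof}
Mollification in $t$ preserves the bounds on $g$. By Lebesgue's differentiation theorem and equicontinuity in $z$, the gradients of the mollified functions converge to $D_zg(t,z)$ for all $z$, for almost every $t$. By Fatou's lemma we may thus assume that $g\in C^{1,2}$. Put $n=d+d'$ and $I=I^g$.

\emph{Step 1: an estimate integrated over the starting point.}
For a partition $0=t_0<\dots<t_k=t$ put $\Delta_iV=V_{t_i}-V_{t_{i-1}}$. For $\lambda\in\R$ and Borel $h\ge0$ define
\[
T_ih(z)=\E\Big[\hat J_{t_{i-1},t_i}(z)\,h(Z_{t_{i-1},t_i}(z))\exp\big(\lambda g(t_i,Z_{t_{i-1},t_i}(z))\cdot\Delta_iV\big)\Big].
\]
We apply \eqref{change}, for each $\omega$, to the function $h\exp(\lambda g(t_i,\cdot)\cdot\Delta_iV)$. This gives
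\[
\int T_ih\,dz\le\int h(z)\,\E e^{\lambda g(t_i,z)\cdot\Delta_iV}dz\le e^{\lambda^2(t_i-t_{i-1})/2}\int h\,dz .
\]
Let $\Sigma(z)=\sum_ig(t_i,Z_{t_i}(z))\cdot\Delta_iV$. By the flow property and the independence of the increments of the noise,
\begin{equation}\label{back}
\E\int\hat J_{0,t}\,h(Z_t)\,e^{\lambda\Sigma}\,dz=\int T_1\cdots T_kh\,dz\le e^{\lambda^2T/2}\int h\,dz .
\end{equation}
The sums $\Sigma$ use right endpoints, and by It\^o's formula the covariation $[g^k(\cdot,Z),V^k]$ equals $I$. Hence, as the mesh tends to zero, $\Sigma(z)$ converges in probability to
\[
S_t(z)=\int_0^tg(s,Z_s(z))\cdot dV_s+I_t(z).
\]
By Fatou's lemma the bound \eqref{back} holds with $S_t$ in place of $\Sigma$. Taking for $h$ the indicator of the ball of radius $R\ge1$, and $\lambda=\pm a/T$, we get
\begin{equation}\label{averaged}
\int P\big(|S_t(z')|>a,\ |Z_t(z')|\le R,\ \hat J_{0,t}(z')\ge1/R\big)\,dz'\le CR^{n+1}e^{-a^2/(2T)} .
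\end{equation}

\emph{Step 2: a fixed starting point.}
We may assume $a\ge1$. Choose a set $\bT\subset[0,T]$ of at most $CR$ points such that every $t\in[0,T]$ is within $1/R$ of $\bT$, and let $|z'-z|\le1/R$. We have
\[
|\cD g(s,v)|\le CM\br v,\qquad|\cD g(s,v)-\cD g(s,v')|\le CM\br v|v-v'|,
\]
and Assumption \ref{A1} gives
\[
\E\sup_t\br{Z_t(z)}^2\le C\br z^2,\qquad\E\sup_t|Z_t(z)-Z_t(z')|^2\le C|z-z'|^2 .
\]
It follows that
\[
\E\Big(I_*(z)-\max_{t\in\bT}|I_t(z')|\Big)^+\le CM\br z/R .
\]
By Lemma \ref{jac}(ii) and the exponential martingale inequality, outside an event of probability at most $C\br z/R+2e^{-a^2/(2T)}$ we have, for all $t$,
\[
|Z_t(z')|\le R,\qquad\hat J_{0,t}(z')\ge1/R,\qquad|S_t(z')-I_t(z')|\le a .
\]
So $P(I_*(z)>3a)$ is at most $CM\br z/R+2e^{-a^2/(2T)}$ plus the sum over $t\in\bT$ of the integrands in \eqref{averaged}. Averaging over $z'$ in the ball of radius $1/R$ around $z$ yields
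\[
P(I_*(z)>3a)\le CM\br z/R+CR^{2n+2}e^{-a^2/(2T)} .
\]
It remains to choose $R$ so that $R^{2n+3}=e^{a^2/(2T)}$.
\end{proof}

\begin{corollary}\label{expA}
For a smooth system with $|B|\le K$, and for every $\lambda>0$,
\[
\E^x\exp\big(\lambda\sup_t|A_t(x)|\big)\le\exp\big(C\sqrt{\log\br z}\big),\qquad z=(x,y).
\]
\end{corollary}

\begin{proof}
Under $P^x$ the process $(\Phi(x),Y)$ has the law of $Z(z)$, and $D_{y^k}B^k$ is bounded. So it suffices to estimate $\E e^{\lambda I^B_*(z)}$. Let $B_j$ be the mollification of $B$ in $z$ at scale $2^{-j}$, $j\ge0$, and let $B_{-1}=0$. For a suitable $C_1$, depending on $K$, $L$ and the dimensions, the functions $g_j=2^{j+1}(B_j-B_{j-1})/C_1$ satisfy the conditions of Lemma \ref{davie} with $M=4^j$. Hence
\[
\E\exp\big((I^{g_j}_*)^2/C_2\big)\le C4^j\br z
\]
for a constant $C_2$. For $\theta\in(0,1]$ we have $\lambda C_1I\le\theta I^2/C_2+C/\theta$, so by Jensen's inequality
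\[
\E\exp(\lambda C_1I^{g_j}_*)\le(C4^j\br z)^\theta e^{C/\theta}.
\]
Since $D_zB_j\to D_zB$ uniformly, $I^B_*\le\sum_j2^{-j-1}C_1I^{g_j}_*$. By convexity, for $\theta\le1/4$,
\[
\E e^{\lambda I^B_*}\le\sum_{j\ge0}2^{-j-1}(C4^j\br z)^\theta e^{C/\theta}\le C\br z^\theta e^{C/\theta}.
\]
Take $\theta=1/(4\sqrt{\log\br z})$.
\end{proof}

The next lemma takes the place of the moment bounds for $\Gamma$ that are lost when $B$ is unbounded.

\begin{lemma}\label{sob}
Let the system be smooth, with $|\rho D_xB|\le K$ and $\bar\zeta\in L_q(\nu)$, where $q\ge2$ and $q>d$. Then for every cube $\square$ and every stopping time $\vartheta\le T$ with finitely many values,
\[
\E_Q\sup_{x\in\square}\Gamma_\vartheta(x)\le C .
\]
\end{lemma}

\begin{proof}
Append $\log\Gamma$ as a further coordinate to the flow in the proof of Lemma \ref{jac}. Then $x\mapsto(\Phi_t(x),\log\Gamma_t(x))$ is a composition of finitely many smooth maps and Lipschitz jump maps, so it is locally Lipschitz. Under each of these maps the preimage of a null set is null. Hence, for almost every $x$, the trajectory almost surely meets the jump maps only at points of differentiability, and the chain rule applies. Setting $D_x\zeta=0$ where it does not exist, we obtain for such $x$
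\begin{align*}
d(D\Phi)&=\Big((D_xb^*-\rho D_xB)\,dt+D_x\sigma_l\,dW^l+D_x\rho_k\,dV^{x,k}\\
&\qquad+\int_{\frZ\setminus\frZ^*}D_x\zeta\,\tilde N(d\frz,dt)+\int_{\frZ^*}D_x\zeta\,N(d\frz,dt)\Big)D\Phi_-,\\
d(D\log\Gamma)&=D_xB^k\,D\Phi\,dV^{x,k}.
\end{align*}
The terms containing $B$ undifferentiated have been absorbed into $dV^x=dU-B\,dt$. By \eqref{linest} and the Burkholder--Davis--Gundy inequality, $\E^x\sup_t|D\log\Gamma_t(x)|^q\le C$. Sobolev's embedding $W^1_q(\square)\subset L_\infty(\square)$, applied to $\Gamma_\vartheta^{1/q}$, now gives
\begin{align*}
\E_Q\sup_\square\Gamma_\vartheta&\le C\int_\square\E_Q\big[\Gamma_\vartheta(x)(1+|D\log\Gamma_\vartheta(x)|^q)\big]dx\\
&=C\int_\square\E^x(1+|D\log\Gamma_\vartheta(x)|^q)\,dx\le C .\qedhere
\end{align*}
\end{proof}

In cases (a), (b) and (c) of Theorem \ref{thm2} let $\|f\|$ denote, respectively,
\[
|f|_p,\qquad\Big(\int|f|^pe^{C_0\sqrt{\log\br x}}dx\Big)^{1/p},\qquad\sum_\square|f|_{L_p(\square)} .
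\]

\begin{lemma}\label{maximal}
Let $1<p<\infty$, and let a tame system satisfy the conditions on the coefficients in (a), (b) or (c). Then, for a suitable $C_0$ and all nonnegative $f\in L_1$,
\begin{equation}\label{weak}
Q\big(\sup_{t\le T}|\mu_t|_p>a\big)\le C\|f\|/a,\qquad a>0 .
\end{equation}
In case (b) the constant $C$, but not $C_0$, also depends on $y$.
\end{lemma}

\begin{proof}
Assume first that the system is smooth. H\"older's inequality and \eqref{change}, with $h=|\vp|^{p'}$, give
\begin{equation}\label{holder}
|m_t|_p^p\le\int f^p\,\Gamma_t^p\,J_t^{1-p}\,dx .
\end{equation}
Let $\vartheta\le T$ be an $\cF^Y_t$-stopping time with finitely many values. We claim that
\begin{equation}\label{stopped}
\E_Q|\mu_\vartheta|_p\le\E_Q|m_\vartheta|_p\le C\|f\| .
\end{equation}
The first inequality is Minkowski's. In cases (a) and (b) we use
\[
\E_Q|m_\vartheta|_p^p\le\int f^p(x)\,\E^x\big(\Gamma_\vartheta H_\vartheta^{-1}e^{A_\vartheta}\big)^{p-1}dx .
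\]
Since $|B|\le K$, every moment of $\sup_t\Gamma_t$ under $P^x$ is bounded uniformly in $x$. The same holds for $\sup_tH_t^{-1}$ by Lemma \ref{jac}. In case (a) we have $A\le KT$. In case (b) we apply Corollary \ref{expA} and $\sqrt{\log\br z}\le\sqrt{\log\br x}+\sqrt{\log\br y}$, and this determines $C_0$. H\"older's inequality then gives \eqref{stopped}.

In case (c) it suffices, by the triangle inequality, to consider $f$ supported in one cube $\square$. By \eqref{holder} and H\"older's inequality,
\[
\E_Q|m_\vartheta|_p\le\Big(\E_Q\sup_\square\Gamma_\vartheta\Big)^{1/p'}\Big(\int f^p(x)\,\E^xJ_\vartheta^{1-p}(x)\,dx\Big)^{1/p}.
\]
Now $A$ is bounded, so Lemmas \ref{jac} and \ref{sob} bound this by $C|f|_p$. This proves \eqref{stopped}.

Let $\bT$ be a finite set of times containing $T$, and let $\vartheta$ be its first element at which $|\mu_t|_p>a$, or $T$ if there is none. Then \eqref{stopped} gives \eqref{weak} with the supremum restricted to $\bT$. Since $\mu_t(\vp)$ is right-continuous for $\vp\in C_0^\infty$, we obtain \eqref{weak} by letting $\bT$ increase to a dense set.

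Now let the system be tame, and let $\ep\in(0,1/2)$. Mollify $b^*$, $B$, $\sigma$ and $\rho$ in $z$ at scale $\ep$. Replace $\zeta$ by $0$ where $\bar\zeta\le\ep$, mollify it where $\ep<\bar\zeta\le1/2$, and leave it unchanged on $\frZ^*$. The resulting systems are smooth. They satisfy our hypotheses with the same $\bar\zeta$ and with constants independent of $\ep$. For the conditions on $\rho D_xB$ this follows from
\[
|\rho^\ep D_xB^\ep-(\rho D_xB)^\ep|\le C\ep .
\]
The coefficients of \eqref{ref} are Lipschitz uniformly in $\ep$ and converge pointwise, in $L_2(\nu)$ in the case of $\zeta$. So $(\Phi^\ep(x),\Gamma^\ep(x))$ converges to $(\Phi(x),\Gamma(x))$ uniformly in $t$, in $L_2(Q)$. Hence $\E_Q\sup_t|\mu^\ep_t(\vp)-\mu_t(\vp)|\to0$ for $\vp\in C_0^\infty$. Along a subsequence we then have $\sup_t|\mu_t|_p\le\liminf\sup_t|\mu^\ep_t|_p$ almost surely, and Fatou's lemma gives \eqref{weak}.
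\end{proof}

\section{The smoothed measures}\label{sec smooth}

In this section the system is tame, and the constants may depend on the bounds of $B$ and $\rho$. We smooth with the Poisson kernel
\[
k_\ep(w)=c_d\,\ep\,(\ep^2+|w|^2)^{-(d+1)/2},\qquad\hat k_\ep(\lambda)=e^{-\ep|\lambda|}.
\]
Unlike the Gaussian kernel, it satisfies, with $C=C(d)$,
\begin{equation}\label{kernel}
|w||Dk_\ep(w')|+|w|^2|D^2k_\ep(w')|\le Ck_\ep(w)\qquad\text{if }|w'-w|\le|w|/2 .
\end{equation}
In the next lemma $Y$ enters only as an argument of the coefficients, and it may be any adapted cadlag process.

\begin{lemma}\label{small}
Suppose that $\frZ^*=\emptyset$. Let $(\Phi_t(x),\Gamma_t(x))$ be a jointly measurable family of solutions of \eqref{ref} on $[s,T]$, with arbitrary $\cG_s$-measurable initial values such that $\Gamma_s\ge0$. Put $m_t(\vp)=\int\Gamma_t(x)\vp(\Phi_t(x))\,dx$. If $\E_Qm_s(1)<\infty$ and $m_s$ almost surely has a density, then almost surely $m_t$ has a density for all $t\in[s,T]$, and this density is cadlag in $L_1$.
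\end{lemma}

\begin{proof}
Let $v$ be a jointly measurable density of $m_s$. By \eqref{linest},
\begin{equation}\label{dom}
\E_Q\int\sup_t\Gamma_t(x)\,dx\le C\,\E_Qm_s(1)<\infty .
\end{equation}
Multiply $\Gamma(x)$ by the indicator of $\{v(\Phi_s(x))\le n\}$. By \eqref{dom} and dominated convergence, the resulting change in $m_t$ tends to zero in total variation as $n\to\infty$, uniformly in $t$. So we may assume that $v$ is bounded by a constant. Then $\E_Q|v|_2^2<\infty$.

Fix $x,x'$ and let $w_t=\Phi_t(x)-\Phi_t(x')$. Its drift and diffusion coefficients are bounded by $C|w_t|$, and its jump coefficient by $\bar\zeta|w_{t-}|\le|w_{t-}|/2$. By It\^o's formula, Taylor's formula and \eqref{kernel},
\[
S_t(x,x')=\Gamma_t(x)\Gamma_t(x')k_\ep(w_t)
\]
solves an equation of the form \eqref{lin} with $q=2$ and with $M$ independent of $\ep$, $x$ and $x'$. Put
\[
\cE_\ep(t)=\iint S_t\,dx\,dx'=|k_{\ep/2}*m_t|_2^2,\qquad G_\ep=\iint\sup_tS_t\,dx\,dx' .
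\]
Estimate \eqref{linest} gives $\E_QG_\ep\le C\E_Q\cE_\ep(s)\le C\E_Q|v|_2^2$. Since the drift of $S$ is bounded by $MS$, we also have
\begin{equation}\label{quasi}
\big|\cE_\ep(t)-\E_Q(\cE_\ep(t')|\cG_t)\big|\le M(t'-t)\,\E_Q(G_\ep|\cG_t),\qquad t\le t' .
\end{equation}

By Plancherel's theorem, $\cE_\ep(t)=(2\pi)^{-d}\int e^{-\ep|\lambda|}|\hat m_t(\lambda)|^2d\lambda$. This increases as $\ep\downarrow0$ and has bounded expectation, so it converges in $L_1(Q)$ for each $t$. Let $\bT$ be a partition of $[s,T]$ with mesh $h$. By \eqref{quasi}, for every $t$,
\[
|\cE_\ep(t)-\cE_\delta(t)|\le\E_Q\Big(\sum_{t'\in\bT}|\cE_\ep(t')-\cE_\delta(t')|+Mh(G_\ep+G_\delta)\,\Big|\,\cG_t\Big).
\]
The left-hand side is right-continuous. Apply Doob's weak maximal inequality, let $\ep,\delta\to0$, and then let $h\to0$. We find that $\sup_t|\cE_\ep(t)-\cE_\delta(t)|\to0$ in probability.

As $(a-a')^2\le|a^2-a'^2|$ for $a,a'\ge0$, Plancherel's theorem gives
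\[
|k_{\ep/2}*m_t-k_{\delta/2}*m_t|_2^2\le|\cE_\ep(t)-\cE_\delta(t)| .
\]
Each process $k_\ep*m_t$ is cadlag in $L_2$, by \eqref{dom} and dominated convergence. Along a subsequence these processes almost surely converge in $L_2$, uniformly in $t$. The limit is cadlag in $L_2$, and it is the density of $m_t$ for every $t$. Finally,
\[
\sup_tm_t(\{|\cdot|>R\})\le\int\sup_t\Gamma_t(x)\,\one_{\{\sup_t|\Phi_t(x)|>R\}}\,dx\to0\quad\text{as }R\to\infty,
\]
so the density is also cadlag in $L_1$.
\end{proof}

\begin{lemma}\label{L1}
Let a tame system satisfy Assumption \ref{A2}, and let $0\le f\in L_1$. Then $Q'$-almost surely the measure $\mu_t$ in \eqref{mu} has a density $u_t$ for all $t$, and $u$ is cadlag in $L_1$.
\end{lemma}

\begin{proof}
Condition on the restriction of $N$ to $\frZ^*$, which is independent of the rest of the noise. Let $(t_i,\frz_i)$ be its finitely many atoms, in increasing order of time, and let $t_0=0$. From $t_i$ until the next atom, $(\Phi,f\Gamma)$ agrees with a solution on $[t_i,T]$ of \eqref{ref} with $b^*$ and $\frZ\setminus\frZ^*$ in place of $b$ and $\frZ$.

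Suppose that $m_{t_i}$ has a density. By Lemma \ref{small}, $m$ has an $L_1$-cadlag density until the next atom, with a left limit in $L_1$ at $t_{i+1}$. The measure $m_{t_{i+1}}$ is the image of this left limit under a jump map, so it has a density by Assumption \ref{A2}. By induction, $Q$-almost surely $m$ has an $L_1$-cadlag density $v$ on $[0,T]$.

Since $\E_Q\sup_t|v_t|_1<\infty$, Fubini's theorem and dominated convergence show that the Bochner integral $u_t=\E''v_t$ has the stated properties.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec proof}

Take $\chi\in C_0^\infty(\R^{d+d'})$ with $0\le\chi\le1$, equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. Replace $\rho$ and $B$ by
\[
\rho^n=\chi(z/n)\rho,\qquad B^n=\chi(z/(2n))B .
\]
This gives tame systems that satisfy Assumption \ref{A1} uniformly in $n$. Moreover,
\begin{equation}\label{cut}
|B^n|\le|B|,\qquad\rho^nD_xB^n=\chi(z/n)\,\rho D_xB .
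\end{equation}
Objects belonging to the $n$-th system carry the superscript $n$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $0\le f\in L_1$, and let $u^n$ be given by Lemma \ref{L1}. Let $\vartheta_n(x)$ be the first time at which $|(\Phi^n_t(x),Y_t)|>n$. For $l\ge n$, the solutions $(\Phi^l(x),\Gamma^l(x))$ and $(\Phi^n(x),\Gamma^n(x))$ agree up to and including this time. Therefore
\[
|u^l_t-u^n_t|_1\le\E''\int f\,(\Gamma^l_t+\Gamma^n_t)\one_{\{\vartheta_n\le t\}}\,dx\le\E_Q(\Xi|\cF^Y_t),
\]
where $\Xi=\int f\,(\Gamma^l_T+\Gamma^n_T)\one_{\{\vartheta_n\le T\}}\,dx$. The truncated and the original versions of \eqref{system} agree until the solution leaves the ball of radius $n$. Hence, by Girsanov's theorem,
\begin{equation}\label{exit}
\E_Q\Xi\le2\int f(x)\,P\big(\sup_t|Z_t(x,y)|\ge n\big)\,dx\to0\quad\text{as }n\to\infty .
\end{equation}
By Doob's inequality there is an adapted $L_1$-cadlag process $u=u[f]$ on $\Omega'$ such that $\sup_t|u^n_t-u_t|_1\to0$ in probability and $\E_Q|u^n_t-u_t|_1\to0$ for each $t$. The map $f\mapsto u[f]$ is additive.

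Take $f=\pi_0$ and integrate over $Y_0$. Since $Z^n=Z$ on $\{\sup_t|Z_t|<n\}$, we can let $n\to\infty$ in \eqref{KS} and get
\begin{equation}\label{KS2}
\E\,\vp(X_t)G(Y)=\E_Q\Big[G(Y)\int u_t\vp\,dx\Big].
\end{equation}
With $\vp=1$, this shows that the law of the observation is absolutely continuous with respect to $Q'$, with density process $\ell_t=|u_t|_1$. So $u$ can be evaluated on the observed path, and its $Q'$-almost sure properties then hold $P$-almost surely. As a nonnegative cadlag $Q'$-martingale, $\ell$ satisfies $\inf_t\ell_t>0$ almost surely on $\{\ell_T>0\}$, and this event has $P$-probability one. Thus $\pi_t=u_t/\ell_t$ is cadlag in $L_1$, and by \eqref{KS2} it is a filtering density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{cut}, Lemma \ref{maximal} applies to the truncated systems with constants independent of $n$. By Fatou's lemma,
\begin{equation}\label{final}
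Q'\big(\sup_t|u_t[f]|_p>a\big)\le C\|f\|/a .
\end{equation}
Let $f=\pi_0$ and $f_k=f\one_{\{f\le k,\,|x|\le k\}}$. Estimate \eqref{final}, with $2p$ in place of $p$, shows that $\sup_t|u_t[f_k]|_{2p}<\infty$ almost surely. Since $u[f_k]$ is cadlag in $L_1$, H\"older's inequality shows that it is cadlag in $L_p$. Finally $\|f-f_k\|\to0$, so by \eqref{final}
\[
\sup_t|u_t[f]-u_t[f_k]|_p=\sup_t|u_t[f-f_k]|_p\to0\quad\text{in probability}.
\]
Hence $u[f]$ is almost surely cadlag in $L_p$, and so is $\pi=u[f]/\ell$.
\end{proof}

\begin{remark}\label{global}
Suppose that the untruncated equation \eqref{ref} has a solution on $[0,T]$ for every $x$. Then, for each $t$, $u_t$ is almost surely the density of the measure $\mu_t$ defined by \eqref{mu} without truncation. Indeed, the contribution of $\{\vartheta_n>t\}$ to $\mu^n_t$ increases to $\mu_t$, and the mass of the remainder tends to zero by \eqref{exit}.
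\end{remark}

\section{Proof of Theorem \ref{thm3}}\label{sec ex}

In all the examples $\nu_0=\nu_1=0$, $b=0$ and $Y_0=0$, and Remark \ref{global} applies. Since $\pi_T=u_T/\ell_T$, it suffices to prove the assertions for $u_T$, $Q'$-almost surely. When $\sigma=0$ and $\Phi_T$ is a bijection with Jacobian $J$, formula \eqref{mu} gives
\begin{equation}\label{exact}
u_T(\Phi_T(x))=\frac{\pi_0(x)\Gamma_T(x)}{J(x)},\qquad|u_T|_p^p=\int\pi_0^p\,\Gamma_T^p\,J^{1-p}\,dx .
\end{equation}

\begin{proof}[Proof of (i)]
The drift $-\rho B$ will perform strong alternating shears, as in familiar models of chaotic mixing \cite{P}. Between the shears, a second observation channel reads off the position.

\emph{The coefficients.} Let $d=3$, $d_1=1$, $d'=2$ and $T=2$. Write $x=(r,v_0,v_1)$ and read the index of $v$ modulo $2$. Let $\pi_0\in C_0^\infty$ be positive on $[1,2]\times[0,1]^2$. For $t<1$ let $\sigma=(r,0,0)$, $\rho=0$ and $B=0$. Then $u_1$ is the density of $(X_0^1e^{W_1-1/2},X_0^2,X_0^3)$, so
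\begin{equation}\label{lognormal}
u_1\ge e^{-Cn^2}\quad\text{on }D_n=[16^n,16^n+1]\times[0,1]^2,\qquad n\ge1 .
\end{equation}

For $t\ge1$ let $\sigma=0$. Fix $n\ge7$ and put $k=2^n$ and $c_n=\sqrt{2\log n}$. Divide $[1,2]$ into consecutive intervals $I_1,I_1',\dots,I_k,I_k'$ of length $1/(2k)$. For each $j$ let $e_{j1},\dots,e_{jn}$ be orthonormal in $L_2(I_j')$ and bounded by $2\sqrt k$, for instance sine functions. For $i=1,\dots,n$ put
\[
F_i=[2i,2i+1]+2n\mathbb Z,\qquad\psi_i=(1-2\dist(\cdot,F_i))^+,\qquad g=\dist(\cdot,2\mathbb Z).
\]
At each point at most one $\psi_i$ is nonzero, and $g$ has slope $1$ on every component of every $F_i$. On the slab $16^n\le r\le16^n+1$ define the coefficients as follows.
\begin{itemize}
\item For $t\in I_j$ let $B=(g(v_j/k),0)$. The only nonzero entry of $\rho$ is $16^n$, in the first column and in the row of $v_{j+1}$.
\item For $t\in I_j'$ let $\rho=0$ and $B=\big(0,\,c_n\sum_ie_{ji}(t)\psi_i(v_{j+1}/k)\big)$.
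\end{itemize}
Interpolate linearly in $r$ between consecutive slabs, and let the coefficients be independent of $r$ for $r\le16^7$. On the $n$-th slab the coefficients are bounded by $C16^n$, and their Lipschitz constants are at most $Cc_n/\sqrt k\le C$. So Assumption \ref{A1} holds. After time $1$ the coordinate $r$ does not move, and for fixed $r$ the coefficients are bounded, so \eqref{ref} has global solutions.

\emph{The flow.} On the $n$-th slab, the flow of \eqref{ref} over $[1,2]$ is a composition of shears, hence a measure preserving bijection. Start it at time $1$ from $(r,v_0,v_1)\in D_n$. Put $\theta_0=v_0/k$ and $\theta_1=v_1/k$, and let $\theta_{j+1}$ be the value of $v_{j+1}/k$ at the end of $I_j$. If $\Delta_j$ is the increment of $U^1$ over $I_j$, then
\[
\theta_{j+1}=\theta_{j-1}-a\,g(\theta_j)+16^n\Delta_j/k,\qquad a=4^n/2 .
\]
The variables $\gamma_{ji}=\int_{I_j'}e_{ji}\,dU^2$ are independent and standard normal. Let $i_j$ maximise $\gamma_{ji}$ over $i$, and let $E_n$ be the set of starting points in $D_n$ for which $\theta_{j+1}\in F_{i_j}$ for $j=1,\dots,k$. We claim that, for every path of $U$,
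\begin{equation}\label{cyl}
|E_n|\ge(4n)^{-k}.
\end{equation}

Fix $r$ and $\theta_0$. Call an interval of values of $\theta_1$ \emph{$j$-good} if on it $\theta_j$ and $\theta_{j+1}$ are affine functions of $\theta_1$, their slopes satisfy $|\theta_j'|\le|\theta_{j+1}'|$, and the range of $\theta_{j+1}$ has length at least $8n$. The interval $[0,1/k]$ is $1$-good, because $a/k=2^{n-1}\ge8n$. A range of length $l\ge8n$ contains at least $l/(2n)-2\ge l/(4n)$ whole components of $F_{i_j}$. Their preimages thus fill at least the fraction $1/(4n)$ of a $j$-good interval. On each preimage $\theta_{j+2}$ is affine, with
\[
|\theta_{j+2}'|=|\theta_j'-a\theta_{j+1}'|\ge(a-1)|\theta_{j+1}'| .
\]
As $a-1\ge8n$, each preimage is $(j+1)$-good. Induction and Fubini's theorem give \eqref{cyl}.

\emph{The likelihood.} On $E_n$ the logarithm of the likelihood $\Gamma$ accumulated over $[1,2]$ is at least
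\[
\Sigma_n=\sum_{j=1}^k\big(c_n\max_i\gamma_{ji}-\log n\big)-\sum_{j=1}^k|\Delta_j|-1 .
\]
The maximum of $n$ independent standard normal variables, divided by $c_n$, tends to $1$ in mean. Also $\E_Q\sum_j|\Delta_j|\le\sqrt k$. Hence $\Sigma_n/(k\log n)\to1$ in mean, and almost surely along a subsequence. By \eqref{exact}, applied on the slab from time $1$, together with \eqref{lognormal} and \eqref{cyl},
\[
\log|u_2|_p^p\ge-Cpn^2-k\log(4n)+p\Sigma_n .
\]
Along the subsequence the right-hand side is $(p-1+o(1))2^n\log n$. So almost surely $|u_2|_p=\infty$ for all $p\in(1,\infty)$, and then also for $p=\infty$, since $u_2\in L_1$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $d=2$, $d'=1$, $T=1$, $\sigma=0$ and $x=(r,v)$. For $r\ge e$ put $\lambda=\log r$ and
\[
\rho=(0,r^t),\qquad B=\one_{\{t\ge1/2\}}\tanh\big(\sqrt\lambda\,r^{-t}v\big),
\]
and for $r<e$ use the values at $r=e$. Assumption \ref{A1} holds, because $tr^{t-1}$, $\sqrt{\lambda/r}$ and $\theta\cosh^{-2}\theta$ are bounded. The flow fixes $r$, and for each $r$ it is a diffeomorphism $v\mapsto v_t$. Its derivative at time $1$ is $J=e^{-A_1}$, where
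\[
A_1=\sqrt\lambda\int_{1/2}^1\cosh^{-2}\theta_t\,dt,\qquad\theta_t=\sqrt\lambda\,r^{-t}v_t .
\]
Under $P^x$ we have $d\theta=-\lambda\theta\,dt+\sqrt\lambda\,dV^x$. So $\theta_t=\sqrt\lambda\,r^{-t}v+O_{\lambda t}$, where $O$ is an Ornstein--Uhlenbeck process starting from $0$, whose law does not depend on $x$. By the ergodic theorem, as $r\to\infty$ the ratio $A_1/\sqrt\lambda$ converges in $P^x$-probability to a constant $c_1>0$, uniformly in $|v|\le1$. Since $|B|\le1$, the quantities $\E^x\Gamma_1^{-2}$ and $\E_Q|\log\Gamma_1|$ are bounded. Hence the convergence also holds in $Q$-probability, and with $c=(p-1)c_1/3$ the events
\[
E_x=\big\{\Gamma_1^p(x)J^{1-p}(x)\ge e^{2c\sqrt{\log r}}\big\}
\]
satisfy $Q(E_x)\to1$ as $r\to\infty$, uniformly in $|v|\le1$.

Define $h(r)$ and $\delta(r)$ by
\[
h\delta=e^{-r},\qquad h^p\delta=r^{-1}e^{-2c\sqrt{\log r}} .
\]
Choose $r_0\ge e$ so that $\delta\le1$ for $r\ge r_0$, and let $\pi_0$ be the probability density proportional to $h(r)\one_{\{r\ge r_0,\ 0<v<\delta(r)\}}$. All its moments are finite, and \eqref{weight} holds with $c$ in place of $C_0$. The measure $w(dx)=\pi_0^p\,e^{2c\sqrt{\log r}}dx$ has $r$-marginal proportional to $dr/r$, so there are sets $D_n\subset\{r>n\}$ with $w(D_n)=n$. By \eqref{exact},
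\[
|u_1|_p^p\ge\int_{D_n}\one_{E_x}\,w(dx).
\]
The right-hand side, divided by $n$, tends to $1$ in $L_1(Q)$. Thus $|u_1|_p=\infty$ almost surely.
\end{proof}

In the last two examples $d'=1$, $T=1$ and $e_n(t)=\sqrt2\sin(\pi nt)$. The variables $\gamma_n=\int_0^1e_n\,dU$ are independent and standard normal.

\begin{proof}[Proof of (iii)]
For every large $j$ choose $M_j$ disjoint balls of radius $j$ in the shell $2^j<|x|<2^{j+1}$, with $M_j$ comparable to $(2^j/j)^d$, and put $c_j=\sqrt{2\log M_j}$. Enumerate all these balls. If the $n$-th ball has centre $x_n$ and radius $j$, define on it
\[
B(t,x)=c_je_n(t)\min\big(1,\,2-2|x-x_n|/j\big),
\]
and let $B=0$ outside the balls. Since $c_j\le C\sqrt j$, the function $B$ is Lipschitz.

Inside each ball of radius $j$ take the concentric ball of volume $\exp(-2^j)$. Let $f$ be a positive constant on this small ball, with $L_p$-norm $1/M_j$ there, and let $f=0$ outside the small balls. The mass of $f$ in the $j$-th shell is $\exp(-2^j/p')$, so $\pi_0=f/|f|_1$ has finite moments of all orders. The other conditions on $\pi_0$ hold because $\sum_jM_j^{1-\alpha}<\infty$ for $\alpha>1$, and $\sum_jM_j^{1-p}2^{jm}<\infty$ for $m<d(p-1)$.

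Here $\Phi_t(x)=x$, and $\Gamma_1=\exp(c_j\gamma_n-c_j^2/2)$ on the $n$-th small ball. If $\gamma_n\ge c_j$, then $\Gamma_1\ge M_j$ there, and this ball contributes at least $|f|_1^{-p}$ to $|u_1|_p^p$. These events are independent, and each has probability at least $1/(CM_j\sqrt j)$. The sum of their probabilities diverges, so by the Borel--Cantelli lemma infinitely many of them occur.
\end{proof}

\begin{proof}[Proof of (iv)]
Let $d=1$. Take $\psi\in C_0^\infty((-1,1))$ with $\psi(0)=0$ and $\psi'(0)=1$, and put
\[
\rho(t,x)=\sum_{n\ge2}e_n(t)\,4^{-n}\psi\big(4^n(x-2^{-n})\big).
\]
The intervals $|x-2^{-n}|<4^{-n}$ are disjoint, so $\rho$ is bounded and Lipschitz. The flow maps each of them onto itself as a smooth diffeomorphism. It fixes the point $2^{-n}$, where its derivative at time $1$ is $e^{\gamma_n-1/2}$. Let $\pi_0\in C_0^\infty$ equal $1/2$ on $[0,1]$. By \eqref{exact}, $u_1$ is continuous near $2^{-n}$ and $u_1(2^{-n})=\frac12e^{1/2-\gamma_n}$. Since $\inf_n\gamma_n=-\infty$ almost surely, $u_1\notin L_\infty$.
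\end{proof}

\begin{remark}
Loss of integrability also occurs for linear, time-independent coefficients. Consider
\[
dX^1=0,\qquad dX^2=X^1\,dV,\qquad dY=X^2\,dt+dV .
\]
With $x=(r,v)$, equation \eqref{ref} reads $dv_t=-rv_t\,dt+r\,dU_t$, so $J=e^{-rT}$. As $r\to\infty$, the ergodic theorem gives $r^{-1}\int_0^Tv_t^2\,dt\to T/2$, and hence $r^{-1}\log(\Gamma_T^pJ^{1-p})\to(3p/4-1)T$, in probability and uniformly in $|v|\le1$. Let $\pi_0$ be the Schwartz density proportional to $\exp(-(1+|x|^2)^{1/4})$. The last step in the proof of (ii) shows that $\pi_T\notin L_p$ almost surely, for every $T>0$ and every $p>4/3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBH} J.~S. Baras, G.~L. Blankenship and W.~E. Hopkins, Existence, uniqueness, and asymptotic behavior of solutions to a class of Zakai equations with unbounded coefficients, IEEE Trans. Automat. Control 28 (1983), 203--214.

\bibitem{CF} A. Calvia and G. Ferrari, Nonlinear filtering of partially observed systems arising in singular stochastic optimal control, Appl. Math. Optim. 85 (2022), article 25.

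\bibitem{D} A.~M. Davie, Uniqueness of solutions of stochastic differential equations, Int. Math. Res. Not. (2007), rnm124.

\bibitem{DGG} A. Davie, F. Germ and I. Gy\"ongy, On partially observed jump diffusions II. The filtering density, arXiv:2205.14534.

\bibitem{FLT} S. Fang, D. Luo and A. Thalmaier, Stochastic differential equations with coefficients in Sobolev spaces, J. Funct. Anal. 259 (2010), 1129--1168.

\bibitem{FPS} H. F\"ollmer, P. Protter and A.~N. Shiryaev, Quadratic covariation and an extension of It\^o's formula, Bernoulli 1 (1995), 149--169.

\bibitem{GG} F. Germ and I. Gy\"ongy, On partially observed jump diffusions III. Regularity of the filtering density, arXiv:2211.07239.

\bibitem{IH} I.~A. Ibragimov and R.~Z. Has'minskii, Statistical Estimation: Asymptotic Theory, Springer, 1981.

\bibitem{K} N.~V. Krylov, Kalman--Bucy filter and SPDEs with growing lower-order coefficients in $W^1_p$ spaces without weights, Illinois J. Math. 54 (2010), 1069--1114.

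\bibitem{Ku} H. Kunita, Stochastic Flows and Stochastic Differential Equations, Cambridge University Press, 1990.

\bibitem{KX} T.~G. Kurtz and J. Xiong, Particle representations for a class of nonlinear SPDEs, Stochastic Process. Appl. 83 (1999), 103--126.

\bibitem{P} R.~T. Pierrehumbert, Tracer microstructure in the large-eddy dominated regime, Chaos Solitons Fractals 4 (1994), 1091--1110.

\bibitem{Q} H. Qiao, Nonlinear filtering of stochastic differential equations driven by correlated L\'evy noises, arXiv:1907.06779.

\bibitem{R} B.~L. Rozovskii, On conditional distributions of degenerate diffusion processes, Theory Probab. Appl. 25 (1980), 147--151.

\bibitem{S} A.~V. Shaposhnikov, Some remarks on Davie's uniqueness theorem, arXiv:1401.5455.

\bibitem{SZY} Z. Sun, S. Zhou and S.~S.-T. Yau, Well-posedness of filtering equations in weighted Sobolev spaces with unbounded system coefficients, arXiv:2609.03549.

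\bibitem{XXY} J. Xiong, W. Xu and Y. Yang, Uniqueness and stability of nonlinear filtering equations with unbounded random coefficients, arXiv:2609.28985.

\end{thebibliography}

\end{document}
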